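# $U(\mathfrak g)$-holonomic locally analytic representations

Claude

*Autonomous unpublished manuscript*

Let $L/\mathbb Q_p$ be finite, let $G=\mathbf G(L)$ for a connected reductive $L$-group $\mathbf G$, and let $\mathfrak g$ be its Lie algebra. For $\mathbf G$ split, semisimple and simply connected, Schneider and Teitelbaum [ST1] found all analytic $D(G,K)$-modules on which $U(\mathfrak g)$ acts through a finite dimensional quotient. They are sums of tensor products of an algebraic representation with the dual of a smooth one. Prasad's appendix to [ST1] treats locally algebraic representations of reductive groups.

Orlik and Strauch ([OS1], [OS2]) replaced the algebraic factor by a highest weight module and obtained many more irreducible admissible representations; see also [AH] and [AS]. Other $\mathfrak g$-modules lead to the representations of [KS] and [Orl], which in general are only inductive limits of admissible ones. These works construct representations from given $\mathfrak g$-modules. Here we go in the opposite direction, as [ST1] does, and determine all admissible representations which satisfy a finiteness condition on the Lie algebra action.

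Our condition is that a single nonzero vector of the dual generates a *holonomic* $U(\mathfrak g)$-module. Finite dimensional, highest weight, Harish-Chandra and Whittaker modules are holonomic. The main theorem (4.3) says that if $m\ne0$ is a holonomic vector in a coadmissible $D(G,K)$-module, then the closure of $U(\mathfrak g_K)m$ contains a nonzero vector killed by the nilradical of a minimal parabolic subalgebra *defined over $L$*. There is no hypothesis on $\mathbf G$, on $p$, or on the infinitesimal character.

We deduce that, after a finite extension of $K$, a module topologically generated by finitely many holonomic vectors is a finite successive extension of explicit modules $M(Q,\pi)$. Here $Q$ is a simple module over the completed enveloping algebra, and $\pi$ is an admissible smooth representation of a central extension of its stabilizer. For quasi-split $\mathbf G$ the module $Q$ is forced to be a completed highest weight module. So the irreducible admissible representations with a holonomic vector in their dual are exactly those given by the construction of Orlik and Strauch, once arbitrary weights and central extensions are allowed. The last section shows that the main theorem becomes false if "holonomic" is replaced by "simple".

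Unlike [ST1], we assume that the coefficient field is discretely valued.

## 1. Coadmissible modules

Let $K$ be a complete discretely valued extension of $L$ which splits $\mathbf G$, with integers $o$ and uniformizer $\varpi$. Put $U=U(\mathfrak g_K)$, and let $\widehat U$ be its closure in $D(G,K)$. Coadmissible modules are understood as in [ST2]; they include the analytic modules of [ST1]. A nonzero one is *quasi-simple* if it has no nonzero proper closed submodule.

Call an $o$-lattice $\Lambda\subset\mathfrak g_K$ *small* if $[\Lambda,\Lambda]\subset p^2\Lambda$ and $\Lambda$ lies in a $G$-conjugate of a fixed, sufficiently small lattice. Then $J_\Lambda=\exp(\mathfrak g\cap p^2\Lambda)$ is an open uniform subgroup of $G$. Let $U(\Lambda)^\circ$ be the $p$-adic completion of the enveloping algebra $U_o(\Lambda)$, and put $U(\Lambda)=U(\Lambda)^\circ[1/p]$. Both rings are noetherian. The exponential series gives a homomorphism $\iota:J_\Lambda\to U(\Lambda)^\times$. One has Fréchet–Stein presentations
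$$\widehat U=\varprojlim U(p^n\Lambda),\qquad D(J_\Lambda,K)=\varprojlim U(p^n\Lambda)*(J_\Lambda/J_{p^n\Lambda}),$$
where the crossed product identifies $j\in J_{p^n\Lambda}$ with $\iota(j)$ ([ST2] 5.1, [Koh] 1.4.2, [Ard] §6).

For a coadmissible $\widehat U$-module $Q$ and a coadmissible $D(J_\Lambda,K)$-module $M$ put
$$Q(\Lambda)=U(\Lambda)\otimes_{\widehat U}Q,\qquad M(\Lambda)=U(\Lambda)\otimes_{D(J_\Lambda,K)}M.$$
These are exact functors to finitely generated $U(\Lambda)$-modules. We have $M=\varprojlim M(p^n\Lambda)$ and
$$M(\Lambda)=\big(U(\Lambda)\otimes_{U(p^n\Lambda)}M(p^n\Lambda)\big)_{J_\Lambda},\tag{1}$$
the coinvariants being taken for $j(u\otimes m)=u\iota(j)^{-1}\otimes jm$. Conversely, a family of finitely generated modules over the crossed products which is compatible in this sense defines a coadmissible module.

Let $\mathcal L\subset\mathfrak g_K$ be the sum of any Chevalley lattice in the derived algebra and a lattice in the centre. For large $n$ and $\Lambda=p^n\mathcal L$ we write $U_n,H_n,Q_n,M_n$ for $U(\Lambda),J_\Lambda,Q(\Lambda),M(\Lambda)$.

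An $L$-cocharacter $\lambda$ of $\mathbf G$ grades $\mathfrak g$. Let $\mathfrak n,\mathfrak l,\mathfrak n^-$ be the parts of positive, zero and negative degree. Put $\mathfrak p=\mathfrak l+\mathfrak n$, $\mathfrak p^-=\mathfrak l+\mathfrak n^-$, $N=\exp\mathfrak n$, $h=d\lambda(1)$ and $t=\lambda(p)$. For a small graded lattice $\Lambda$ put $\Lambda_k=\mathrm{Ad}(t^{-k})\Lambda$. The next lemma is a version of the Hecke operators in Emerton's Jacquet functor [Eme].

**Lemma 1.1:** *Let $M$ be a coadmissible $D(G,K)$-module and $f$ a continuous linear form on $M(\Lambda)$ with $f(\mathfrak nM)=0$. For $k\ge0$ the form*
$$f_k(m)=\sum_{j\in (N\cap J_{\Lambda_k})/(N\cap J_\Lambda)}f(j^{-1}m)$$
*on $M$ comes from a continuous form on $M(\Lambda_k)$.*

Proof: Put $J=J_{\Lambda_k}$. The algebra $U(\Lambda_k)$ is the direct sum of the closure of $\mathfrak nU(\Lambda_k)$ and of $U(\Lambda_k\cap\mathfrak p_K^-)$. Since $\Lambda_k\cap\mathfrak p_K^-\subset\Lambda$, the second projection gives a continuous map $u\mapsto\bar u$ into $U(\Lambda)$. Set $\beta(u,m)=f(\bar um)$. For $u\in U$ this equals $f(um)$. By continuity $\beta(u\iota(j),m)=\beta(u,jm)$ for $j\in J\cap J_\Lambda$. Therefore
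$$\beta'(u,m)=\sum_{j\in J/(J\cap J_\Lambda)}\beta(u\iota(j),j^{-1}m)$$
is well defined and $J$-balanced. The Dirac distributions span a dense subspace of $D(J,K)$, so $\beta'$ defines a continuous form on $M(\Lambda_k)$. Comparing indices of Lie lattices shows that the representatives $j$ can be taken in $N$. Then $\overline{\iota(j)}=1$, and $\beta'(1,m)=f_k(m)$. ∎

## 2. Holonomic modules

For a finitely generated left or right $U$-module $E$, let $\mathrm{Ass}(E)\subset\mathfrak g_K^*$ be the support of $\mathrm{gr}\,E$ for a good filtration. For a left module put $\widehat E=\widehat U\otimes_UE$ and $E_n=U_n\otimes_UE$.

**Definition:** *The module $E$ is holonomic if it is killed by an ideal of finite codimension in the centre of $U$ and $\mathrm{Ass}(E)$ meets each nilpotent orbit in an isotropic subvariety. A vector is holonomic if it generates a holonomic $U$-module. A coadmissible $\widehat U$-module is holonomic if it is a subquotient of $\widehat E$ for some holonomic $E$.*

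Let $X$ be the flag variety of $\mathfrak g_K$ and $d$ its dimension. We use two standard facts (see [Los] and [CG] Ch. 3). For holonomic $E$, the preimage of $\mathrm{Ass}(E)$ in $T^*X$ has dimension at most $d$. The global sections of a holonomic twisted $\mathcal D_X$-module form a holonomic $U$-module.

If $E$ and $T$ are holonomic, Kleiman's transversality theorem, applied in each nonzero orbit, shows that $\mathrm{Ass}(T)\cap g\,\mathrm{Ass}(E)\subset\{0\}$ for generic $g$. Taking for $T$ a Verma module, we see that $\mathrm{Ass}(E)\cap[\mathfrak b,\mathfrak b]^\perp\subset\{0\}$ for all Borel subalgebras $\mathfrak b$ in a dense open subset of $X$. We call these *transversal* to $E$. For such $\mathfrak b$, any sufficiently high step $W$ of a good filtration satisfies $\mathfrak gW\subset[\mathfrak b,\mathfrak b]W+W$.

We also need the localization theorem of Ardakov and Wadsley ([AW] §6; for arbitrary $p$ see [Ard] §5.3). Fix an infinitesimal character given by a $K$-rational weight, and take that weight dominant; it may be singular. For large $n$, global sections are exact on coherent modules over the completed sheaf of twisted differential operators of level $n$, and the global sections of this sheaf are the corresponding central quotient of $U_n$. In particular a finitely generated module is the module of sections of its localization.

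To make this explicit, let $A=K[x_1,\dots,x_d,\partial_1,\dots,\partial_d]$ be the Weyl algebra, and let $A_n$ be its completion with unit ball generated by the $x_i$ and $p^n\partial_i$. The Weyl translates of the big cell give homomorphisms $\varphi_w:U\to A$ which extend to $U_n\to A_n$. Then
$$V\longrightarrow\bigoplus_w A_n\otimes_{U_n,\varphi_w}V\quad\text{is injective}\tag{2}$$
for every finitely generated $U_n$-module $V$ with the given infinitesimal character.

**Lemma 2.1:** *Let $E=Ue$ be holonomic with such an infinitesimal character. After a finite extension of $K$ there are a symmetric matrix $c$ over $o$ and an $n_0$ with the following property. For $n\ge n_0$, every quotient $V$ of $E_n$ and every $w$, the module $A_n\otimes_{U_n,\varphi_w}V$ is finite projective over the Tate algebra $K\langle y\rangle$, where $y=cx+p^n\partial$. Its rank does not change if $(n,V)$ is replaced by $(m,U_m\otimes_{U_n}V)$ with $n_0\le m\le n$.*

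Proof: Let $I\subset K[x,\xi]$ be the ideal of principal symbols of $A\varphi_w(\mathrm{Ann}\,e)$, and let $\bar I$ be the reduction of $I\cap o[x,\xi]$. The zero set of $\bar I$ has dimension at most $d$. For $x\neq0$ the equation $cx+\xi=0$ imposes $d$ independent conditions on a symmetric matrix $c$. So for generic $c$ this linear space misses the zero set of $\bar I$ at infinity. After enlarging $K$ we may thus choose $c$ so that, for all $w$, the quotient by $\bar I$ is finite over the polynomial ring in $cx+\xi$.

Let $O$ be the ring of functions on the annulus $|p^n|\le|s|\le|p^m|$, with unit ball $O^\circ$. Let $\mathcal A^\circ$ be the $p$-adic completion of the $O^\circ$-algebra generated by commuting $x_i$ and commuting $\xi_i$ with $[\xi_i,x_j]=s\delta_{ij}$, and put $\mathcal A=\mathcal A^\circ[1/p]$. The rule $\partial\mapsto\xi/s$ maps $A_n$ to $\mathcal A$. The fibres of $\mathcal A$ at $s=p^n$ and $s=p^m$ are $A_n$ and $A_m$. The elements $y=cx+\xi$ commute.

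Put $\mathcal V=\mathcal A\otimes_{U_n}V$. Choose operators $P_i\in A\varphi_w(\mathrm{Ann}\,e)$ whose symbols generate $I\cap o[x,\xi]$. If $n_0$ is large, then $s^{\mathrm{ord}P_i}P_i$ lies in $\mathcal A^\circ$ and is congruent to its symbol modulo $\varpi$. Hence $\mathcal A^\circ e/\varpi\mathcal A^\circ e$ is finite over $O^\circ[y]$. By completeness $\mathcal V$ is finite over $O\langle y\rangle$.

The operators $-x_i/s$ on $\mathcal V$ lift the derivations $\partial/\partial y_i$. The derivation $\delta$ of $\mathcal A$ with $\delta s=s$, $\delta\xi=\xi$, $\delta x=0$ kills $A_n$, so it acts on $\mathcal V$. The operator $\delta-x^{\mathsf T}cx/2s$ lifts $s\,\partial/\partial s+\sum y_i\,\partial/\partial y_i$. Thus the Fitting ideals of $\mathcal V$ are stable under all vector fields of a smooth connected affinoid in characteristic zero. So $\mathcal V$ is projective of constant rank. Now take the two fibres. ∎

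By (2), the sum over $w$ of these ranks drops strictly when $V$ is replaced by a proper quotient. It follows that

(3) *the lengths of the $E_n$ are bounded, and $U_m\otimes_{U_n}-$ kills no nonzero subquotient of $E_n$ for $n\ge m\ge n_0$.*

After a finite extension of $K$, every holonomic $U$-module has a finite filtration with quotients as in Lemma 2.1.

The next result is an analytic form of the theorem of Casselman and Beilinson–Bernstein [BB]. Its proof imitates the passage to the leading term of a matrix coefficient.

**Proposition 2.2:** *Let $E$ be holonomic, $Q\neq0$ a coadmissible subquotient of $\widehat E$, and $\mathfrak b\subset\mathfrak g_K$ transversal to $E$. Then some nonzero continuous linear form on $Q$ vanishes on $[\mathfrak b,\mathfrak b]Q$.*

Proof: We may enlarge $K$. Filtering $E$ and replacing $Q$ by a nonzero quotient, we may assume that Lemma 2.1 applies to $E=Ue$. Write $Q=F^1/F^2$ with closed submodules $F^i\subset\widehat E$, and choose $n\ge n_0$ with $Q_n\ne0$.

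*Step 1: a pairing.* For some $w$ the bundle $A_n\otimes(E_n/F^2_n)$ has larger rank than $A_n\otimes(E_n/F^1_n)$. View $T=A/\sum y_iA$ as a right $U$-module through $\varphi_w$. It is holonomic, being the module of sections of the direct image of a connection on a cell. It is dense in $A_n/\sum y_iA_n$. A suitable linear form on the fibre of the first bundle at $y=0$ therefore gives a bilinear map $\beta:T\times E_n\to K$, continuous in the second variable, with
$$\beta(\tau u,v)=\beta(\tau,uv),\qquad \beta(T,F_n^2)=0,\qquad\beta(T,F_n^1)\ne0.$$
For a unit $\gamma\in\exp(p^{n+2}\mathcal L)$ of $U_n$, the map $\beta(\tau,\gamma v)$ has the same properties with $T$ twisted by $\mathrm{Ad}\,\gamma$. These automorphisms are Zariski dense in the adjoint group. So we may assume that $\mathrm{Ass}(T)\cap\mathrm{Ass}(E)=\{0\}$.

*Step 2: a family.* Choose $\mathfrak b^-$ opposite to $\mathfrak b$ and transversal to $T$. Choose a finite dimensional generating subspace $W\subset T$ with $W\mathfrak g\subset W[\mathfrak b^-,\mathfrak b^-]+W$. Let $\sigma_z$ be the action on $U$ of a cocharacter which fixes $\mathfrak b\cap\mathfrak b^-$ and has negative weights on $[\mathfrak b,\mathfrak b]$. For $\kappa\neq0$ in the kernel of $W\otimes U\to T$, put $\kappa(z)=z^i\sigma_z(\kappa)$, with $i$ minimal such that this is a polynomial in $z$. We use finitely many $\kappa$, of two kinds:

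- elements whose symbols generate the associated graded module of the kernel;
- the relations which express $\tau x$ in $W[\mathfrak b^-,\mathfrak b^-]+W$, for $\tau$ in a basis of $W$ and $x$ in a weight basis of $\mathfrak b$.

For the second kind $\kappa(0)$ has symbol $\tau\otimes x$, and it equals $\tau\otimes x$ if $x\in[\mathfrak b,\mathfrak b]$.

The quotient of $W\otimes\mathrm{gr}\,E[z]$ by the images of the symbols of the $\kappa(z)$ has finite dimensional fibres at $z=1$ and $z=0$. Its component of some degree $j+1$ is therefore killed by a polynomial which does not vanish at $0$ or $1$. Remove from the closed unit disc small open discs around the roots of this polynomial. This leaves a connected affinoid $B$ containing $0$ and $1$. Put
$$\mathcal C=\big(W\otimes E\otimes\mathcal O(B)\big)\Big/\sum_\kappa\kappa(z)\big(E\otimes\mathcal O(B)\big).$$
Let $E^\circ_{\le k}$ be the image in $E$ of the part of degree $\le k$ of $U_o(\mathcal L)$, and let $W^\circ\subset W$ be a lattice. Relations of degree at most $j+1$ express $W^\circ\otimes E^\circ_{\le j+1}$ through terms of degree $\le j$. Multiply these finitely many identities by monomials in $\mathcal L$, and commute the monomials past the $\kappa(z)$. The commutators have lower degree and bounded coefficients. So there is a constant $a$ such that, in $\mathcal C$,
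$$W^\circ\otimes E^\circ_{\le k+1}\subset p^{-a}\,\mathcal O(B)^\circ\,(W^\circ\otimes E^\circ_{\le k})\qquad(k\ge j).$$
Hence $\mathcal C$ is finite over $\mathcal O(B)$, and $W\otimes E\to\mathcal C$ extends continuously to $W\otimes\widehat E$. Let $\mathcal C^i$ be the submodule generated by the image of $W\otimes F^i$.

*Step 3: specialization.* For $z_0\in K$ close to $1$, the automorphism $\sigma_{z_0}$ is conjugation by a unit $\gamma$ of $U_n$. The form $\tau\otimes v\mapsto\beta(\tau,\gamma^{-1}v)$ factors through the fibre of $\mathcal C$ at $z_0$. It kills $\mathcal C^2$ but not $\mathcal C^1$. So $\mathcal C^1/\mathcal C^2$ has infinitely many nonzero fibres. It therefore has positive rank, and its fibre at $0$ is nonzero.

A nonzero linear form on this fibre gives a nonzero continuous form $\beta_0$ on $W\otimes Q$. For $v\in F^1$ we have $\kappa(z)v=0$ in $\mathcal C$, hence $\kappa(0)v\in z\mathcal C^1$. Thus $\beta_0(\tau\otimes xv)=0$ for $x\in[\mathfrak b,\mathfrak b]$. Some $\beta_0(\tau\otimes-)$ is the required form. ∎

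**Lemma 2.3:** *Suppose that $Q$ is a subquotient of the completion of each of the holonomic modules $E^1,\dots,E^r$. Let $\mathfrak v\subset\mathfrak g_K$ be a subspace with $\mathfrak v^\perp\cap\bigcap\mathrm{Ass}(E^i)\subset\{0\}$. For large $n$ the continuous forms on $Q_n$ which vanish on $\mathfrak vQ_n$ form a finite dimensional space.*

Proof: Filter each $E^i$ by the degree with respect to a finite set of generators. Choose homogeneous $f_1,\dots,f_s\in S(\mathfrak g_K)$, each killing some $\mathrm{gr}\,E^i$, which together with $\mathfrak v$ generate an ideal containing $S^k(\mathfrak g_K)$ for some $k$. Lift $f_j$ to $u_j\in U$ and put $a_j=p^{n\deg f_j-\lfloor n/3\rfloor}u_j$.

We have $[U_n^\circ,U_n^\circ]\subset p^nU_n^\circ$. So for large $n$ the commutators $[a_i,a_j]$ and $[a_j,U_n^\circ]$ lie in $U_n^\circ$. If $f_j$ kills $\mathrm{gr}\,E^i$, then $u_j$ sends the generators to elements of degree less than $\deg f_j$. For large $n$, therefore, $a_j$ preserves the $U_n^\circ$-lattice which they generate in $E^i_n$. Hence each $a_j$ is power bounded on $Q_n$.

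Take any finitely generated $U_n^\circ$-lattice in $Q_n$, and let $\Gamma$ be the sum of its images under all $a_1^{m_1}\cdots a_s^{m_s}$. Then $\Gamma$ is bounded. By the commutator relations it is stable under $U_n^\circ$ and the $a_j$. So it has finitely many generators $q_i$ over $U_n^\circ$.

For large $n$, any product of $k$ elements of $p^n\mathcal L$ lies in $\mathfrak vU+p\sum a_jU_n^\circ+pU_n^\circ$. Suppose a continuous form $\ell$ kills $\mathfrak vQ_n$ and all $uq_i$ with $\deg u<k$. Then $\ell(\Gamma)\subset p\ell(\Gamma)$, and $\ell=0$. ∎

A simple coadmissible $\widehat U$-module is also algebraically simple, because finitely generated submodules are closed. We call it *absolutely simple* if its endomorphism ring is $K$. For completions of holonomic $\mathcal D$-modules, the finite length statement below is due to Reichardt [Rei].

**Proposition 2.4:** *A holonomic $\widehat U$-module $Q$ has finite length, and its constituents are absolutely simple after a finite extension of $K$. If $Q$ is absolutely simple, then for large $n$ the module $Q_n$ is simple with endomorphism ring $K$.*

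Proof: A finite extension of $K$ takes simple modules to semisimple ones and commutes with endomorphism rings. So we may enlarge $K$. Finite length then follows from (3). It remains to show, for a simple subquotient $Q$ of $\widehat E$ with $E$ as in Lemma 2.1, that $Q_n$ is simple and $\mathrm{End}(Q_n)=\mathrm{End}(Q)$ is finite dimensional for large $n$.

By (3) the length of $Q_n$ is nonincreasing in $n$, hence eventually constant. From then on base change takes simple subquotients to simple subquotients. So the length of the socle of $Q_n$ is nonincreasing too. Once it is constant, the socles define a nonzero submodule of $Q$. Hence $Q_n$ is semisimple for large $n$. The number of its isotypic components is nondecreasing and bounded. So these components eventually define submodules of $Q$, and there is only one.

Thus $\mathrm{End}(Q_n)$ is a simple ring. For transversal $\mathfrak b$ it acts on the continuous forms killing $[\mathfrak b,\mathfrak b]Q_n$. This space is nonzero and finite dimensional by 2.2 and 2.3, so $\mathrm{End}(Q_n)$ is finite dimensional. The transition maps between these simple rings are injective, hence eventually bijective. Their limit $\mathrm{End}(Q)$ is a division ring, so $Q_n$ is simple. ∎

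## 3. Smooth representations of the stabilizer

This section is Clifford theory relative to the Lie algebra. Working level by level goes back to [OS1]; compare also [Bod].

Fix an absolutely simple holonomic $\widehat U$-module $Q$. For $g\in G$ let $gQ$ be its twist, with $u\cdot gq=g(\mathrm{Ad}(g^{-1})u\cdot q)$. Put $S=\{g\in G:gQ\cong Q\}$.

For a coadmissible $D(G,K)$-module $M$ put $Y=\mathrm{Hom}_{\widehat U}(Q,M)$. Such maps are continuous because $Q$ is cyclic. For $\Omega\subset G$ let $M[\Omega]$ be the closed span of the $g\,y(Q)$ with $g\in\Omega$ and $y\in Y$. It depends only on $\Omega S$. Put $M^Q=M[G]$.

**Lemma 3.1:** *i. Let $Q'$ be absolutely simple and holonomic, and let $C\subset G$ be compact with $gQ\not\cong Q'$ for all $g\in C$. Then for large $n$ all $(gQ)_n$ with $g\in C$ are simple and not isomorphic to $Q'_n$.*

*ii. We have $M^Q_m=\bigoplus_{g\in H_m\backslash G/S}M[H_mgS]_m$. In particular only finitely many summands are nonzero.*

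Proof: i. Cover $C$ by finitely many cosets $H_mg_i$. Since $H_m$ normalizes $\mathcal L$, Prop. 2.4 holds for the $gQ$ with a common bound on $n$. The sets $\{g\in C:(gQ)_n\cong Q'_n\}$ decrease with $n$. They are closed because $H_n$ acts on $U_n$ by inner automorphisms. For $g$ in their intersection, the spaces $\mathrm{Hom}((gQ)_n,Q'_n)$ would be lines with bijective transition maps, giving $gQ\cong Q'$. So one of the sets is empty.

ii. The $M[H_mgS]$ are coadmissible $D(H_m,K)$-modules. Take finitely many of them, for distinct double cosets. By i., at every large level $n$ they are semisimple $U_n$-modules without common constituents. So their sum in $M$ is direct, and by exactness it stays direct at level $m$. The sum of all summands is dense in the noetherian Banach module $M^Q_m$, hence equal to it. ∎

By i., $S$ is closed. Let $\widetilde S$ be the group of pairs $(s,\phi)$, where $s\in S$ and $\phi$ is a linear automorphism of $Q$ with $\phi u=\mathrm{Ad}(s)(u)\phi$ for $u\in\widehat U$. It is a central extension of $S$ by $K^\times$. It acts on $Y$ by $y\mapsto sy\phi^{-1}$.

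For large $n$, each $s\in S_n=S\cap H_n$ has a unique lift which induces $\iota(s)$ on $Q_n$. These splittings are compatible, and we use them to view $S_n$ as a subgroup of $\widetilde S$.

**Definition:** *A representation $\pi$ of $\widetilde S$ over $K$ is admissible if $K^\times$ acts by scalar multiplication, $\pi=\bigcup\pi^{S_n}$, and each $\pi^{S_n}$ is finite dimensional.*

**Proposition 3.2:** *Suppose that $G/S$ is compact. There is an exact anti-equivalence $\pi\mapsto M(Q,\pi)$ from the admissible representations of $\widetilde S$ to the coadmissible $D(G,K)$-modules $M$ with $M=M^Q$. It satisfies $\mathrm{Hom}_{\widehat U}(Q,M(Q,\pi))=\pi^*$. The closed submodules of $M(Q,\pi)$ are the $M(Q,\pi/\pi')$ with $\pi'\subset\pi$. If $\pi\ne0$, then $M(Q,\pi)$ determines $(Q,\pi)$ up to $G$-conjugacy.*

Proof: Let $M=M^Q$. For large $n$ let $Y_n$ be the image of $Y$ in $\mathrm{Hom}_{U_n}(Q_n,M_n)$. By Prop. 2.4 we have $M[H_nS]_n=Q_n\otimes Y_n$. So $Y_n$ is finite dimensional, and $Y=\varprojlim Y_n$. For $k>n$, Lemma 3.1 gives
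$$M[H_nS]_k=\bigoplus_{j\in H_n/H_kS_n}j(Q_k\otimes Y_k).$$
By (1) it follows that $Y_n=(Y_k)_{S_n}$. Thus the continuous dual $\pi(M)=\varinjlim Y_n^*$ of $Y$ is admissible, with $\pi(M)^{S_n}=Y_n^*$.

Conversely let $\pi$ be admissible, with smooth dual $\pi^\vee$. Put
$$Z=K[G]\otimes_{K[S]}(Q\otimes\pi^\vee),\qquad Z(\Lambda)=\big(U(\Lambda)\otimes_{\widehat U}Z\big)_{J_\Lambda},\qquad M(Q,\pi)=\varprojlim_\Lambda Z(\Lambda).$$
The $Z(\Lambda)$ satisfy (1) by construction, and $G$ acts on the limit by transport of structure. Since $G/S$ is compact, Prop. 2.4 holds for all $gQ$ with a common bound on $n$. Beyond this bound $Z(p^n\mathcal L)$ is a finite direct sum over $H_n\backslash G/S$. The summand of the unit element is $Q_n\otimes(\pi^{S_n})^*$, and the others have the same form for the conjugate pairs. So $M(Q,\pi)$ is coadmissible and exact in $\pi$.

The image of $Z$ is dense in $M=M(Q,\pi)$, so $M=M^Q$. The summand of $g$ lies in $M[H_ngS]_n$, hence equals it by Lemma 3.1. This gives $\pi(M(Q,\pi))=\pi$. For any $M=M^Q$, the inclusion $\pi(M)^\vee\subset Y$ induces a map $M(Q,\pi(M))\to M$. It is bijective on every summand at every large level. This proves the anti-equivalence.

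A coadmissible quotient of $M(Q,\pi)$ again satisfies $M=M^Q$. So it is $M(Q,\pi')$ for a map $\pi'\to\pi$. By exactness this map is injective and the kernel of the projection is $M(Q,\pi/\pi')$. The last assertion follows from Lemma 3.1.i. ∎

## 4. Modules with a holonomic vector

The first lemma is a weak form of the local structure theorem for group actions (compare [KK]).

**Lemma 4.1:** *Let $\mathfrak h$ be an isotropic simple Lie algebra over $L$ and $\mathfrak r$ a proper subalgebra. Some proper parabolic subalgebra of $\mathfrak h$ has a nilradical which meets $\mathfrak r$ trivially.*

Proof: We may assume $\mathfrak r\ne0$. In the adjoint group let $\mathbf A$ be a maximal split torus, and let $\mathbf N_0$ be the unipotent radical of a minimal parabolic containing it. The closure of the orbit of $\mathfrak r$ in the Grassmannian has an $L$-point $\mathfrak r'$ fixed by $\mathbf{AN}_0$ ([Bor] 15.2). It is a nonzero proper subalgebra. So the identity component $\mathbf R$ of its normalizer is a proper subgroup, and $\mathfrak r'\subset\mathrm{Lie}\,\mathbf R$.

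If $\mathbf R$ were reductive, the $\mathbf A$-weights of its Lie algebra would be symmetric, with multiplicities. The Lie algebra would then contain $\mathfrak n_0$ and its opposite, which generate $\mathfrak h$. So $\mathbf R$ has a nontrivial unipotent radical and lies in a proper parabolic $L$-subgroup ([BT] 3.1). The nilradical of an opposite parabolic meets $\mathfrak r'$ trivially. This is an open condition, and rational points are Zariski dense in the group. So the same holds for a rational conjugate of $\mathfrak r$. ∎

The polynomials $P_m(x)=\binom{m+x}{m}\binom{m-x}{m}$ take integer values on $\mathbb Z$. They equal $1$ at $0$ and vanish at the other integers in $[-m,m]$. Hence $P_m(\mathrm{ad}\,h-i)$ converges pointwise to the projection onto degree $i$, both on $\widehat U$ and on $U(\Lambda)$ for graded $\Lambda$.

**Lemma 4.2:** *Let $Q$ and $S$ be as in §3, and let $0\ne v\in Q$. If $v$ is an eigenvector of $h$, then $\lambda(L^\times)\subset S$. If a nilpotent $x\in\mathfrak g$ kills $v$, then $\exp x\in S$.*

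Proof: We have $Q=\widehat U/\mathrm{Ann}(v)$. The closed left ideal $\mathrm{Ann}(v)$ is stable under $\mathrm{ad}\,h$, respectively $\mathrm{ad}\,x$. In the first case it is the closed span of its homogeneous elements. In the second case the operators $\mathrm{ad}(x)^j/j!$ on $\widehat U$ are equicontinuous, and almost all of them vanish on any given element of $U$. So their sum converges pointwise to $\mathrm{Ad}(\exp x)$. In both cases the group element preserves $\mathrm{Ann}(v)$. ∎

**Theorem 4.3:** *Let $M$ be a coadmissible $D(G,K)$-module and $Q\subset M$ a nonzero holonomic $\widehat U$-module, for example $Q=\widehat Um$ for a holonomic vector $m\ne0$. Then $Q$ contains a nonzero vector killed by the nilradical of a minimal parabolic subalgebra of $\mathfrak g$. If $Q$ is absolutely simple, then its stabilizer $S$ is cocompact in $G$.*

Proof: Both assertions descend along finite extensions of $K$. By Prop. 2.4 we may therefore assume that $Q$ is absolutely simple, and then that $M=M^Q$. Let $Q$ be a subquotient of $\widehat E$. Let $\mathbf S$ be the Zariski closure of $S$ and $\mathfrak s\subset\mathfrak g$ its Lie algebra.

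Among the parabolic subalgebras of $\mathfrak g$ whose nilradical meets $\mathfrak s$ trivially, choose one of minimal dimension. Call it $\mathfrak p=\mathfrak l+\mathfrak n$; the case $\mathfrak p=\mathfrak g$ is allowed. After a generic rational conjugation we may assume that $\mathfrak p_K$ also contains a Borel subalgebra transversal to $E$. Let $\lambda$ define $\mathfrak p$ as in §1, and take $\mathcal L$ graded.

*Step 1: the points $t^kS$, $k\ge0$, lie in a compact subset of $G/S$.*

By Prop. 2.2, for large $m$ there is a continuous form $\ell\ne0$ on $Q_m$ which kills $\mathfrak nQ_m$. By Lemma 3.1 the semisimple module $M[H_mS]_m$ is a direct summand of $M_m$. For large $m$ it contains $Q_m$, so there is a $U_m$-linear retraction $M_m\to Q_m$. Composing with $\ell$ gives an extension $\ell'$ of $\ell$ to $M_m$ which kills $\mathfrak nM_m$. In particular $\ell'$ is invariant under $N\cap H_m$.

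Since $\mathfrak n\cap\mathfrak s=0$, the orbit map from the unipotent group $\exp\mathfrak n$ to $\mathbf G/\mathbf S$ is an immersion. Hence $N\cap H_nS\subset H_m$ for large $n$. Fix such an $n$ and put $\Lambda=p^n\mathcal L$. Let $f$ be the composite of $\ell'$ with the $U_n$-linear projection of $M_n$ onto $M[H_nS]_n$. It kills $\mathfrak nM$. For $j\in N$ and $q\in Q$ we have
$$f(jq)=\ell(q)\ \text{ if }j\in H_nS,\qquad f(jq)=0\ \text{ otherwise.}$$
So the form $f_k$ of Lemma 1.1 restricts on $Q$ to a positive integer multiple of $\ell$. Thus $\ell$ extends continuously to $Q(\Lambda_k)$, and $Q$ has nonzero image in $M(\Lambda_k)$. Translating by $t^k$, we get $M[H_nt^kS]_n\ne0$ for every $k$. By Lemma 3.1 there are only finitely many such double cosets.

Write $t^k\in g_kS$ with $g_k$ in a compact set, and let $g$ be a limit point of the $g_k$.

*Step 2: for every large $n$, the module $(gQ)_n$ contains a nonzero vector killed by $\mathfrak n^-$.*

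Choose a finite dimensional generating subspace $W\subset E$ with $\mathfrak gW\subset\mathfrak pW+W$, and a lattice $W^\circ\subset W$. For large $j$ we have $(\Lambda_j\cap\mathfrak n_K^-)W^\circ\subset(\Lambda_j\cap\mathfrak p_K)W^\circ+W^\circ$. Induction on the degree gives
$$U_o(\Lambda_j)W^\circ=U_o(\Lambda_j\cap\mathfrak p_K)W^\circ.$$
The module $\widehat E(\Lambda_j)$ is the completion of $E$ for this lattice, and these lattices increase with $j$. So $\widehat E(\Lambda_j)$ is finite over $U(\Lambda_j\cap\mathfrak p_K)$, and the identity extends to continuous maps $\widehat E(\Lambda_j)\to\widehat E(\Lambda_k)$ for $k\ge j$. Both properties pass to the subquotient $Q$.

Choose large $j<k$ with $g_j,g_k\in H_ng$. Then $V=(gQ)_n$ is isomorphic both to $t^j(Q(\Lambda_j))$ and to $t^k(Q(\Lambda_k))$. So $V$ is finite over $R=U(\Lambda\cap\mathfrak p_K)$. The map $Q(\Lambda_j)\to Q(\Lambda_k)$ becomes a bounded operator $\phi$ on $V$ with dense image. With $b=k-j$ it satisfies
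$$\phi u=p^{bi}u\phi\quad\text{for }u\in U\text{ of $\lambda$-degree }i.\tag{4}$$

Let $I_i\subset R$ be the closed ideal of elements of degree $\ge i$, and put $V^i=I_iV$, a closed submodule. The form $\ell$ shows that $V/V^1\ne0$. On this finite $U(\Lambda\cap\mathfrak l_K)$-module $\phi$ is linear with dense image. So it is surjective, and then bijective by noetherianity. By (4), the spectral radius of $\phi$ on $V^i$ is $O(|p|^{bi})$.

The centre of $U(\mathfrak l_K)$ is finite over that of $U$ through the Harish-Chandra homomorphism. So $h$ satisfies polynomial equations on $V/V^1$ and on the $\mathfrak n^-$-invariants of $V$. These depend only on $E$ and $\lambda$, and we may assume that they split over $K$. Choose an eigenvalue $\nu$ on $V/V^1$ such that no $\nu-i$ with $i>0$ is an eigenvalue there. The eigenvalues on $V^i/V^{i+1}$ are among those on $V/V^1$ shifted by $i$. Hence the generalized $\nu$-eigenspace of $V/V^i$ maps isomorphically onto that of $V/V^1$.

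Let $C$ be the norm of $\phi^{-1}$ on $V/V^1$. Take $i$ so large that $\phi$ has spectral radius less than $1/C$ on $V^i$. Lift the backward $\phi$-orbit of a nonzero vector of the generalized eigenspace in $V/V^i$ to vectors $w_r\in V$, $r\ge0$, with $\|w_r\|=O(C^r)$. Then $d_r=\phi w_{r+1}-w_r$ lies in $V^i$. The vectors
$$v_r=w_r+\sum_{s\ge0}\phi^sd_{r+s}$$
satisfy $\phi v_{r+1}=v_r$, $\|v_r\|=O(C^r)$ and $v_0\ne0$. For $u\in U(\mathfrak n^-)$ of degree $-a$, (4) gives $uv_0=p^{abr}\phi^r(uv_r)$. If $|p|^{ab}\|\phi\|C<1$, this tends to zero with $r$. So all elements of sufficiently negative degree kill $v_0$, and $U(\mathfrak n^-)v_0$ contains the required vector.

*Step 3: passage to the limit.*

Replace $Q,E,S,\mathfrak s$ by their conjugates under $g$, keeping $\mathfrak p$ fixed. For large $n$ the simple module $Q_n$ is generated by an $\mathfrak n^-$-invariant $h$-eigenvector $v$; rename its eigenvalue $\nu$. Thus $Q_n=Rv$, and all eigenvalues of $h$ on $Q_n$ lie in $\nu+\mathbb Z_{\ge0}$. The transition maps are injective by simplicity, so $\nu$ does not depend on $n$.

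The operators $P_m(h-\nu)$ converge pointwise on each $Q_n$, hence on $Q$, to a nonzero continuous projector $\epsilon$. Its image $Q^0$ is killed by $\mathfrak n^-$ and by $h-\nu$. Any continuous form on $Q$ which kills $\mathfrak nQ$ factors through $\epsilon$. For $0\ne q\in Q^0$ the subspace $U(\mathfrak p_K)q$ is dense in $Q$, so $U(\mathfrak l_K)q$ is dense in $Q^0$. By Lemma 4.2, $S$ contains $\exp\mathfrak n^-$ and $\lambda(L^\times)$.

*Step 4: the Levi factor.*

The subalgebra $\mathfrak s$ is now graded and contains $\mathfrak n^-$. The set of $\gamma\in\mathbf G$ with $\mathrm{Ad}(\gamma)\mathfrak n\cap\mathfrak s=0$ is open and nonempty. It is stable under $\exp\mathfrak n^-$ on the left and under the parabolic subgroup of $\mathfrak p$ on the right. So it contains the dense double coset of $1$, and $\mathfrak s\subset\mathfrak p^-$.

Let $\mathfrak l'$ be the sum of the isotropic simple ideals of $\mathfrak l$. Suppose one of them were not contained in $\mathfrak s$. Lemma 4.1 would give a nonzero nilradical $\mathfrak n_1$ in it with $(\mathfrak n+\mathfrak n_1)\cap\mathfrak s=0$. This contradicts the minimality of $\dim\mathfrak p$. Hence $\mathfrak l'\subset\mathfrak s$.

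The cone $\Sigma=\bigcap_{s\in S}\mathrm{Ass}(sE)$ is a finite intersection and is stable under $\mathbf S$. It is isotropic in each nilpotent orbit. At a point $\xi$, the symplectic pairing of $x\xi$ with the Euler vector is $\pm\xi(x)$. So $\Sigma\subset\mathfrak s^\perp\subset(\mathfrak l')^\perp$.

The conjugates under $\exp\mathfrak n^-\subset S$ of the Borel subalgebras of $\mathfrak p_K$ are Zariski dense in $X$. So some $\mathfrak b\subset\mathfrak p_K$ is transversal to some $sE$ with $s\in S$. Write
$$[\mathfrak b,\mathfrak b]=([\mathfrak b,\mathfrak b]\cap\mathfrak l'_K)\oplus\mathfrak v,$$
where $\mathfrak v$ is the sum of $\mathfrak n_K$ and the part lying in the anisotropic ideals of $\mathfrak l$. Then $\mathfrak l'$ normalizes $\mathfrak v$, and $\Sigma\cap\mathfrak v^\perp=\{0\}$. Since $Q$ is a subquotient of every $\widehat{sE}$, Prop. 2.2 and Lemma 2.3 apply. They show that for large $n$ the continuous forms on $Q_n$ which kill $\mathfrak vQ_n$ form a nonzero finite dimensional $\mathfrak l'$-module.

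Thus there are an ideal $I\subset U(\mathfrak l'_K)$ of finite codimension and a nonzero continuous form on $Q$ which kills $IQ$ and $\mathfrak nQ$. By Step 3 this form is nonzero on $Q^0$. So the $\mathfrak l$-submodule $IQ^0$ is not dense in $Q^0$, and hence it is zero. Therefore $\mathfrak l'$ acts locally finitely on $Q^0$. The nilradical of a minimal parabolic of $\mathfrak l$ lies in $\mathfrak l'$, so it kills a nonzero vector of $Q^0$. Its sum with $\mathfrak n^-$ is the nilradical $\mathfrak n_0$ of a minimal parabolic of $\mathfrak g$. This proves the first assertion.

Let $\mathbf A$ be a maximal split torus in that parabolic. Its Lie algebra acts locally finitely on the $\mathfrak n_0$-invariants of $Q$, again by the Harish-Chandra homomorphism. After enlarging $K$ it has an eigenvector there. By Lemma 4.2, $S$ contains the cocompact subgroup $\mathbf A(L)\exp\mathfrak n_0$. ∎

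**Corollary 4.4:** *Let $M$ be a coadmissible $D(G,K)$-module which is topologically generated by finitely many holonomic vectors. After a finite extension of $K$ it has a finite filtration by closed submodules with quotients $M(Q_i,\pi_i)$. Such a quotient is quasi-simple if and only if $\pi_i$ is irreducible.*

Proof: The vectors generate a holonomic $\widehat U$-module. We may assume that its constituents are absolutely simple. Let $Q$ be a simple submodule. By 4.3 and 3.2 we have $M^Q=M(Q,\pi)$. Pass to $M/M^Q$ and use induction on the length. The last assertion is part of Prop. 3.2. ∎

A $U(\mathfrak g)$-finite analytic module satisfies the hypothesis, with finite dimensional $Q_i$. If $\mathbf G$ is split, semisimple and simply connected, then $G$ acts on $Q_i$ and $M(Q_i,\pi_i)=Q_i\otimes\pi_i^*$. The decomposition into $\mathfrak g$-isotypic components splits the filtration. This is the decomposition of [ST1] 3.2.

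**Corollary 4.5:** *Let $\mathbf G$ be quasi-split, with Borel subalgebra $\mathfrak b\subset\mathfrak g$. Let $M$ be a coadmissible module which is quasi-simple over every finite extension of $K$. The following are equivalent:*

*i. $M$ contains a nonzero holonomic vector;*

*ii. $M$ contains a nonzero finite dimensional $\mathfrak b$-stable subspace;*

*iii. over a finite extension of $K$ we have $M\cong M(\widehat{L(\nu)},\pi)$, where $L(\nu)$ is the simple module of highest weight $\nu$ for $\mathfrak b$ and $\pi$ is irreducible.*

*In iii. the stabilizer is the largest parabolic subgroup $P$ whose Lie algebra contains $\mathfrak b$ and acts locally finitely on $L(\nu)$.*

Proof: The weight projectors built from the $P_m$ show that $\widehat{L(\nu)}$ is absolutely simple, has the same weights as $L(\nu)$, and is the only simple quotient of the completed Verma module.

Clearly iii. implies ii., and ii. implies i. Assume i. After enlarging $K$ we have $M=M(Q,\pi)$ with $\pi$ irreducible. By Theorem 4.3 we may conjugate $Q$ so that it has nonzero $[\mathfrak b,\mathfrak b]$-invariants. The Cartan subalgebra acts locally finitely on them. So after a further extension $Q$ contains a highest weight vector, and $Q=\widehat{L(\nu)}$.

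The group $S$ contains the Borel subgroup, so it is a standard parabolic subgroup. It contains $P$, since root elements acting locally nilpotently on $L(\nu)$ can be exponentiated. Conversely, the weights of $L(\nu)$ are stable under the longest Weyl element of the Levi factor of $S$. So the negative root vectors of that Levi factor act nilpotently on the highest weight vector, and $S\subset P$. ∎

Suppose that $\mathbf G$ is split and that the action of $\mathrm{Lie}\,P$ on $L(\nu)$ integrates to $P$, as it does for algebraic $\nu$. Then $\widetilde S=P\times K^\times$, and $\pi$ is an admissible smooth representation of $P$. Such a representation is trivial on the unipotent radical. The Orlik–Strauch representation $\mathcal F_P^G(L(\nu),\pi)$ is admissible, and by its construction its dual is topologically generated by a $P$-equivariant embedding of $L(\nu)\otimes\pi^\vee$. Prop. 3.2 therefore gives
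$$M(\widehat{L(\nu)},\pi)=\mathcal F_P^G(L(\nu),\pi)'.$$

In rank one the theorem takes the following form.

**Corollary 4.6:** *Let $M$ be a coadmissible module for $\mathrm{SL}_2(L)$ with infinitesimal character $\chi$. If one nonzero nilpotent element of $\mathfrak{sl}_2(L)$ acts injectively on $M$, then every nonzero element of $U/U\ker\chi$ does.*

Proof: If such an element kills $m\neq0$, then $\mathrm{Ass}(Um)$ has dimension at most one, so $m$ is holonomic. Apply Theorem 4.3, noting that all nilpotent lines in $\mathfrak{sl}_2(L)$ are conjugate. ∎

## 5. An example

One might hope that any simple $U$-submodule could replace the holonomic one in Theorem 4.3. We show that this fails. The simplicity argument is modelled on Stafford's non-holonomic simple modules [Sta].

**Proposition 5.1:** *Let $G=\mathrm{SL}_2(\mathbb Q_p)\times\mathrm{SL}_2(\mathbb Q_p)$. For a suitable finite extension $K/\mathbb Q_p$ there is a coadmissible $D(G,K)$-module which contains a simple $U$-module but no nonzero vector killed by the nilradical of a Borel subalgebra of $\mathfrak g$.*

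Proof: Let $\rho$ be an absolutely irreducible smooth representation of the quaternion units, of dimension greater than one and with trivial central character. The $\rho$-part of the functions on a sufficiently high Drinfeld covering is a nonzero coadmissible module with trivial infinitesimal character [DL]. Nonzero nilpotent elements of $\mathfrak{sl}_2(\mathbb Q_p)$ act injectively on it, because the locally constant functions have no $\rho$-part.

Tensor this module with the standard representation, and let $M_1$ be the summand with singular infinitesimal character. It is nonzero, since otherwise the Casimir formula would force $\mathfrak{sl}_2$ to act trivially on the original module. Nilpotent elements still act injectively on $M_1$. The enveloping algebra acts through its singular central quotient $R$, which is an absolutely simple ring. Let $e_1,f_1\in R$ be the standard nilpotent generators.

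Let $M_2$ be the dual of a principal series of the second factor in which evaluation at $1$ is a highest weight vector $v$ of weight $\nu\notin\mathbb Z$. Then $M=M_1\widehat\otimes M_2$ is coadmissible, and nonzero nilpotent elements of the first factor act injectively on it. It remains to find a simple $U$-submodule.

The entire series $\sum m_ky^k$ with coefficients in $M_1$ embed into $M$ by $y^k\mapsto f_2^kv$. They form a module over $B=R\otimes K[y,\partial]$. With $\theta=y\partial$, the second copy of $\mathfrak{sl}_2$ acts by $y$, $\nu-2\theta$ and $(\nu-\theta)\partial$.

Put $k_0=0$, $k_1=1$ and $k_{i+2}=k_i+p^{k_{i+1}^2}$. The $p$-adic limits $\alpha=\lim k_{2i}$ and $\beta=\lim k_{2i+1}$ are not integers. Put $c(\theta)=(\alpha-\theta)(\beta-\theta)$ and $a_k=c(0)\cdots c(k-1)$. For $k_i<k\le k_{i+1}$ the factor $c(k_i)$ shows that $|a_k|\le|p|^{k^2}$.

Choose $0\ne m_0\in M_1$, put $m_k=0$ for $k<0$, and for $k>0$ define
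$$km_k=e_1m_{k-1}+f_1m_{k-2}+m_{k-3}.$$
The $m_k$ grow at most exponentially in each defining seminorm of $M_1$. So $F=\sum a_km_ky^k$ is entire. With $Y=yc(\theta)$ it is killed by
$$w'=\partial-c(\theta)(e_1+Yf_1+Y^2)\quad\text{and}\quad w=yw'=\theta-Ye_1-Y^2f_1-Y^3.$$
The element $w$ lies in the image of $U$. We show that $UF$ is simple. Below, torsion and localization refer to $K[\theta]\setminus\{0\}$.

(a) *The localization of $B/Bw'$ is simple or zero.* The ring $B$ and the image of $U$ have the same localization $R\otimes K(\theta)[y^{\pm1}]$. It has an automorphism fixing $R$ and $\theta$ and sending $y$ to $Y$. So it suffices to show that $B/B(\partial-e_1-yf_1-y^2)\cong R[y]$ is simple.

A submodule is a left ideal $I\subset R[y]$ stable under $r\mapsto dr/dy-[e_1+yf_1,r]$. Under the adjoint action $R$ is the multiplicity free sum of the odd dimensional simple $\mathfrak{sl}_2$-modules. The resulting connections are symmetric powers of the Airy connection, whose differential Galois group is $\mathrm{SL}_2$ [Kap]. So they are irreducible and of distinct ranks. Hence $K(y)I$ is stable under the adjoint action, and is a two-sided ideal of $R\otimes K(y)$. If $I\ne0$, then $I\cap K[y]$ is a nonzero ideal stable under $d/dy$, so $1\in I$.

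(b) *$B/Bw'$ is torsion free.* We may work over $\overline K$. Suppose $(\theta-a)b=b'w'$. The space $B/(\theta-a)B$ has an $R$-basis $z_j$, where $z_j=y^j$ for $j\ge0$ and $z_j=\partial^{-j}$ for $j<0$. Suppose the class of $b'$ is nonzero, with lowest index $j_0$ and highest index $j_1$. The vanishing of the lowest term of $b'w'$ forces $j_0\ge1$ and $a=j_0-1$. The highest term is then a nonzero multiple of $z_{j_1+2}$, because $c$ has no integer root. This is a contradiction. So $b'\in(\theta-a)B$, and $b\in Bw'$.

(c) *In a torsion module over the image of $U$, the element $w$ acts injectively.* Decompose a nonzero vector killed by $w$ into generalized $\theta$-eigenvectors over $\overline K$. In each class modulo $\mathbb Z$ which occurs, the lowest eigenvalue must be $0$. So the highest component has an integer eigenvalue $k\ge0$, and it is killed by $Y^3$. But $c(\theta)$ and $(\nu-\theta)\partial\cdot y=(\nu-\theta)(\theta+1)$ are invertible on the generalized eigenspaces with such eigenvalues. This is a contradiction.

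By (a) and (b), a nonzero submodule of $B/Bw'$ has torsion quotient, and by (c) this quotient is zero. So $B/Bw'$ is simple and isomorphic to $BF$. Hence $UF\subset BF$ is torsion free with simple localization. The same argument now shows that $UF$ is simple. ∎

## References

[AH] Abe, N., Herzig, F.: On the irreducibility of $p$-adic Banach principal series of $p$-adic reductive groups. arXiv:2303.13287

[Ard] Ardakov, K.: Equivariant $\mathcal D$-modules on rigid analytic spaces. Astérisque 423 (2021)

[AS] Ardakov, K., Schmidt, T.: Irreducibility results for equivariant $\mathcal D$-modules on rigid analytic spaces. arXiv:2501.07667

[AW] Ardakov, K., Wadsley, S.: On irreducible representations of compact $p$-adic analytic groups. Ann. Math. 178 (2013)

[BB] Beilinson, A., Bernstein, J.: A generalization of Casselman's submodule theorem. In Representation Theory of Reductive Groups, Progress in Math. 40. Birkhäuser 1983

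[Bod] Bode, A.: A Mackey criterion for locally analytic representations. arXiv:2607.02976

[Bor] Borel, A.: Linear Algebraic Groups, 2nd ed. Springer 1991

[BT] Borel, A., Tits, J.: Éléments unipotents et sous-groupes paraboliques de groupes réductifs I. Invent. math. 12 (1971)

[CG] Chriss, N., Ginzburg, V.: Representation Theory and Complex Geometry. Birkhäuser 1997

[DL] Dospinescu, G., Le Bras, A.-C.: Revêtements du demi-plan de Drinfeld et correspondance de Langlands $p$-adique. Ann. Math. 186 (2017)

[Eme] Emerton, M.: Jacquet modules of locally analytic representations of $p$-adic reductive groups I. Ann. Sci. ENS 39 (2006)

[Kap] Kaplansky, I.: An Introduction to Differential Algebra. Hermann 1957

[KK] Knop, F., Krötz, B.: Reductive group actions. arXiv:1604.01005

[Koh] Kohlhaase, J.: Invariant distributions on $p$-adic analytic groups. Duke Math. J. 137 (2007)

[KS] Kisin, M., Strauch, M.: Locally analytic cuspidal representations for $\mathrm{GL}_2$ and related groups. J. Inst. Math. Jussieu 5 (2006)

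[Los] Losev, I.: Bernstein inequality and holonomic modules. Adv. Math. 308 (2017)

[Orl] Orlik, S.: On some non-principal locally analytic representations induced by Whittaker modules. arXiv:2510.25556; see also arXiv:2505.04355

[OS1] Orlik, S., Strauch, M.: On Jordan–Hölder series of some locally analytic representations. J. AMS 28 (2015)

[OS2] Orlik, S., Strauch, M.: Category $\mathcal O$ and locally analytic representations. arXiv:1412.5270

[Rei] Reichardt, J.: On D-cap-modules of finite length on rigid analytic spaces. arXiv:2604.24173

[ST1] Schneider, P., Teitelbaum, J.: $U(\mathfrak g)$-finite locally analytic representations. With an appendix by D. Prasad. Represent. Theory 5 (2001)

[ST2] Schneider, P., Teitelbaum, J.: Algebras of $p$-adic distributions and admissible representations. Invent. math. 153 (2003)

[Sta] Stafford, J. T.: Non-holonomic modules over Weyl algebras and enveloping algebras. Invent. math. 79 (1985)
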